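\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\newcommand{\alem}{\alpha_{\rm em}}
\newcommand{\as}{\tilde\alpha_s}
\newcommand{\al}{\tilde\alpha}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Two-loop evolution of light-meson distribution amplitudes with QED effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The QED-generalized light-cone distribution amplitude of a charged light meson contains a photon Wilson line of infinite length. Its evolution kernel is therefore not the abelian limit of the QCD kernel, and it has been known at one loop only. We derive the complete two-loop kernel in QCD$\times$QED for arbitrary quark charges, including all terms of order $\alpha_s\alem$ and $\alem^2$. Besides known quantities it involves a single function of two momentum fractions, which we obtain in terms of dilogarithms. A separate two-loop calculation confirms its integral over one momentum fraction. We determine its effect on the endpoint behaviour, give the mixing of the lowest Gegenbauer coefficients exactly, and solve the evolution equation at first order in $\alem$ with next-to-leading logarithmic accuracy.
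\end{abstract}

\section{Introduction}

Photons that resolve the constituents of a meson can be included in the factorization of exclusive $B$ decays \cite{BBS,BBTV20}. The light-cone distribution amplitudes (LCDAs) must then be generalized. For light mesons this was worked out by Beneke, B\"oer, Toelstede and Vos \cite{BBTV21}. They showed that the one-loop kernel of a charged meson is the ERBL kernel \cite{ERBL} supplemented by local logarithms, studied the endpoint behaviour, and solved the renormalization group equation (RGE) at first order in $\alem$ with leading-logarithmic (LL) accuracy. The QED evolution of heavy-meson LCDAs has likewise been studied at one loop \cite{BBTV22,FN}.

The LL solution sums the terms $\alem\alpha_s^n\ln^{n+1}(\mu/\mu_0)$. The next-to-leading logarithms (NLL), $\alem\alpha_s^n\ln^n(\mu/\mu_0)$, count as $\mathcal O(\alem)$, just like the one-loop QED corrections to hard-scattering kernels. They are needed to cancel the scheme dependence of those corrections, and they require the kernel at $\mathcal O(\alpha_s\alem)$.

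In QCD the kernel is known at two loops \cite{NLO,BM} and at three loops \cite{NNLO}. For parton distributions, the two-loop QED kernels follow from QCD by replacing colour factors \cite{dFSR}. This replacement does not suffice for a charged meson. The quark and antiquark carry different charges, so graphs that QCD combines into one colour structure receive different weights. To our knowledge, the two-loop kernel for this case has not been given before.

In this paper we derive it. The main result is \eqref{eq:main}, together with the function $X$ in \eqref{eq:X}. The graphs behind $X$ have counterparts in the diagrammatic QCD calculations \cite{NLO}, where only their sum with other graphs is needed. We compute their gauge-invariant combination directly, with the Wilson line extending to infinity.

Section~\ref{sec:def} fixes the definitions and the known input. The kernel is stated and derived in Section~\ref{sec:ren}, and Section~\ref{sec:end} treats the endpoints. Section~\ref{sec:geg} contains the Gegenbauer matrix and the NLL solution, and Section~\ref{sec:num} the size of the corrections. We conclude in Section~\ref{sec:con}. The loop integrals and the independent check are given in three appendices.

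\section{Basic definitions}
\label{sec:def}

Let the meson $M$ consist of massless quarks $q_1$ and $\bar q_2$ of different flavour. The charges of $q_1,q_2$ are $Q_1,Q_2$, and $Q_M=Q_1-Q_2$. Following \cite{BBTV21}, the LCDA is defined by
\begin{equation}
\langle M(P)|R_c\,\bar\chi_1(zn)\frac{\slashed n}{2}(1-\gamma_5)\chi_2(0)|0\rangle
=\frac{i\,n\cdot P}{2}f_M\int_0^1du\,e^{iuz\,n\cdot P}\,\Phi_M(u;\mu)\,.
\end{equation}
Here $n^2=0$ and $\chi_i=W_i^\dagger q_i$, where $W_i$ is the semi-infinite gluon and photon Wilson line along $n$. The factor $R_c$ is one half of the symmetric factorization of $|\langle0|S^\dagger_{n_-}S_{n_+}|0\rangle|$, the vacuum matrix element of two soft Wilson lines of charge $Q_M$. We use the $\overline{\rm MS}$ scheme in $d=4-2\eps$ with anticommuting $\gamma_5$, and write $\bar u=1-u$ and
\begin{equation}
\as=\frac{\alpha_s}{4\pi}\,,\qquad \al=\frac{\alem}{4\pi}\,,\qquad c_{ij}=C_F\as+Q_iQ_j\al\,.
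\end{equation}
The one-loop $\beta$-function coefficients are $\beta_0=\frac{11}3C_A-\frac23n_f$ and $\beta_0^{\rm QED}=-\frac43\sum_fN_c^fQ_f^2$.

As in \cite{BBTV21} we write $\Phi_M=Z_\ell\,\hat\Phi_M$, where $Z_\ell$ is the corresponding matrix element for a lepton of charge $Q_M$ and energy $E=n\cdot P/2$. The RGE of the massless Sudakov form factor \cite{FF} gives, to two loops,
\begin{align}
\frac{d\ln Z_\ell}{d\ln\mu}&=Q_M^2\Big(\gamma_{\rm cusp}\ln\frac{\mu}{2E}+3\al\Big)
+\al^2\Big[Q_M^4B+Q_M^2\beta_0^{\rm QED}\Big(\frac{65}{18}+3\zeta_2\Big)\Big],\label{eq:Zl}\\
\gamma_{\rm cusp}&=4\al\Big(1+\frac53\beta_0^{\rm QED}\al\Big),\qquad B=\frac32-12\zeta_2+24\zeta_3\,.\nonumber
\end{align}

Photons with $n\cdot l\ll n\cdot P$ couple to the total charge only. Hence $R_c$ and the regularization of the Wilson lines drop out of $\hat\Phi_M$. We may therefore omit $R_c$ and regulate every Wilson-line propagator as $1/(n\cdot l+\delta)$, with $\delta\to0$. The kernel to be determined is defined by
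\begin{equation}
\frac{d\hat\Phi_M(u;\mu)}{d\ln\mu^2}=\int_0^1dv\,\big[\mathcal V^{(1)}+\mathcal V^{(2)}+\dots\big](u,v)\,\hat\Phi_M(v;\mu)\,.
\end{equation}
Introduce
\begin{gather}
F=\frac uv\Big(1+\frac1{v-u}\Big),\quad \bar F=\frac{\bar u}{\bar v}\Big(1+\frac1{u-v}\Big),\quad G=\frac u{\bar v}+\frac{\bar u}v\,,\quad L=\ln\frac uv\,,\\
V=\theta(v-u)F+\theta(u-v)\bar F\,,\qquad V_b=\theta(v-u)\frac uv+\theta(u-v)\frac{\bar u}{\bar v}\,.\nonumber
\end{gather}
With the plus prescription in $u$, the one-loop result of \cite{BBTV21} is
\begin{equation}
\mathcal V^{(1)}=2c_{12}[V]_+-2\al Q_M(Q_1\ln u-Q_2\ln\bar u)\,\delta(u-v)\,.\label{eq:one}
\end{equation}
The known two-loop QCD kernel \cite{NLO} is written as
\begin{equation}
\mathcal V^{(2)}_{\rm QCD}=\as^2C_F\,(C_FV_F+C_AV_A+\beta_0V_\beta)\,.
\end{equation}
In position space $V_F,V_A,V_\beta$ are the functions $-4h_1^{(2)},-2h_2^{(2)},-2h_3^{(2)}$ in Eq.~(54) of \cite{BM}.

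\section{Renormalization}
\label{sec:ren}

\subsection{The two-loop kernel}

The complete two-loop kernel is
\begin{align}
\mathcal V^{(2)}={}&c_{12}^2V_F+\as^2C_FC_AV_A+\big(\as^2C_F\beta_0+\al^2Q_1Q_2\beta_0^{\rm QED}\big)V_\beta\nonumber\\
&+\al\,Q_M\,c_{12}\big[Q_1X(u,v)-Q_2X(\bar u,\bar v)\big]\nonumber\\
&+\al\,Q_M^2\big(C_F\as+2Q_1Q_2\al\big)B\,\delta(u-v)\nonumber\\
&-\frac{10}3\al^2\beta_0^{\rm QED}Q_M(Q_1\ln u-Q_2\ln\bar u)\,\delta(u-v)\,.\label{eq:main}
\end{align}
The function $X$ is given by
\begin{subequations}\label{eq:X}
\begin{align}
X\big|_{u<v}={}&2F\Big[4\Li_2\Big(\frac uv\Big)-4\zeta_2-L^2-3L\Big]+4G\Big[\Li_2\Big(\frac uv\Big)-\Li_2(u)\Big]\nonumber\\
&-\frac{6\bar u}v\ln\bar u-\frac uv(2+4L)\,,\label{eq:Xl}\\
X\big|_{u>v}={}&2\bar F\Big[2L\ln\frac{\bar v}{\bar u}-L^2-4\Li_2\Big(1-\frac vu\Big)\Big]\nonumber\\
&+4G\Big[\zeta_2-\Li_2(v)-\Li_2\Big(1-\frac vu\Big)+L\ln\bar v\Big]-\frac{6\bar u}v\ln\bar v-\frac{\bar u}{\bar v}(2+4L)\,.\label{eq:Xg}
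\end{align}
\end{subequations}
It is only logarithmically singular at $u=v$ and needs no plus prescription. The first line of \eqref{eq:main} results from replacing colour factors in QCD. The other lines vanish for $Q_M=0$.

\subsection{Charge structure}

Call quark $i$ together with its Wilson line \emph{side} $i$. A two-loop graph with at least one photon has no three-gluon vertex. If it has a gluon, its colour factor is $C_F$, so the gluon acts as a second photon with equal coupling to both sides. Summing over the two kinds of boson gives $c_{ii}$ for a boson with both ends on side $i$, and $c_{12}$ for a boson joining the sides. Annihilation graphs are absent because the flavours differ.

Consider first the graphs without fermion loops, and omit the $C_FC_A$ term of pure QCD. The graphs proportional to $c_{11}c_{22}$ factorize and do not contribute to the kernel.

Those proportional to $c_{ii}^2$ renormalize $\chi_i$. Without fermion loops, an abelian Wilson-line expectation value is the exponential of its one-loop term. A change of regulator thus affects only the one-loop anomalous dimension, and the two-loop term can be read off from \eqref{eq:Zl}. With $n\cdot P=1$, a field with momentum fraction $u$ obeys
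\begin{equation}
\frac{d\ln\chi_i}{d\ln\mu^2}=-c_{ii}\,\sigma(u)+\frac B2c_{ii}^2\,,\qquad \sigma(u)=2\ln\frac u\delta-\frac32\,.
\end{equation}
The two-loop kernel of the operator consequently has the form
\begin{equation}
\frac B2(c_{11}^2+c_{22}^2)\,\delta(u-v)+c_{12}\big[c_{11}X(u,v)+c_{22}X(\bar u,\bar v)\big]+c_{12}^2\,Y(u,v)\,,\label{eq:dec}
\end{equation}
with coupling-independent functions $X$ and $Y$. This equation defines $X$.

For $Q_1=Q_2$, the expression \eqref{eq:dec} must equal $c_{12}^2V_F$, which fixes $Y$. We eliminate $Y$, subtract the lepton term $\frac12B\al^2Q_M^4\,\delta(u-v)$, and use
\begin{gather}
c_{11}-c_{12}=\al Q_MQ_1\,,\qquad c_{22}-c_{12}=-\al Q_MQ_2\,,\nonumber\\
c_{11}^2+c_{22}^2-2c_{12}^2-\al^2Q_M^4=2\al Q_M^2(C_F\as+2Q_1Q_2\al)\,.
\end{gather}
This gives the $V_F$ term and the second and third lines of \eqref{eq:main}.

A fermion loop cannot join a gluon to a photon, so the remaining QED graphs are photon vacuum polarizations. They have the form $Q_1^2A(u)+Q_2^2A(\bar u)+Q_1Q_2Y'$, where $A$ is the local one-particle term. The neutral case fixes $Y'$. After subtracting the lepton term, the sum becomes
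\[
\al^2Q_1Q_2\beta_0^{\rm QED}V_\beta+Q_M\big\{Q_1[A(u)-A(1)]-Q_2[A(\bar u)-A(1)]\big\}\,.
\]
By \eqref{eq:Zl}, $A(u)-A(1)=-\frac{10}3\al^2\beta_0^{\rm QED}\ln u\;\delta(u-v)$. This yields the remaining terms of \eqref{eq:main}. Only $X$ is left to compute.

\subsection{Calculation of $X$}

We extract the kernel from collinear poles, in the spirit of \cite{CFP}. Let $\mathcal O_\Lambda$ be the operator in which the transverse momentum $k_\perp$ of $\chi_1$ is restricted to $|k_\perp|<\Lambda$. Its ultraviolet divergences are those of the two fields, and are removed by $Z_1(u)=1+c_{11}\sigma(u)/\eps+\dots$ and the analogous factor $Z_2(\bar u)$.

At leading power, $Z_1Z_2\mathcal O_\Lambda$ matches onto the renormalized light-ray operator $Z\otimes\mathcal O^{\rm bare}$ with a finite coefficient $C$. Take incoming on-shell partons with momenta $p=vP$ and $\bar vP$, where $P^2=0$. All loop corrections to $\langle\mathcal O^{\rm bare}\rangle$ are scaleless, so
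\begin{equation}
Z_1(u)Z_2(\bar u)\,\langle\mathcal O_\Lambda\rangle=C\otimes Z\,.\label{eq:match}
\end{equation}
The $j$-loop kernel is $-j$ times the $1/\eps$ coefficient of the $j$-loop term in $Z$.

Write the momentum of $\chi_1$ as $k=uP+\frac t2n+k_\perp$, in units where $|k_\perp|=1$. The exchanged boson carries $q=k-p$, and we set $k_2=P-k$ and $\eta=n\cdot q=u-v$. All denominators are of the form
\begin{equation}
D_x=-(k-xP)^2-i0=1+(x-u)t-i0\,.
\end{equation}
We denote $\langle f\rangle=\int dt\,f/(2\pi i)$.

The graphs in question contract the form factor $\langle0|\slashed n\chi_1|q(p)\,\gamma^{*\mu}(q)\rangle\propto\slashed n\mathcal F^\mu u(p)$ with the tree-level current of side 2. Their integrand is $N[\mathcal F]/D_v$, where
\begin{equation}
N[\mathcal F]=\frac14\,{\rm tr}\Big\{\slashed P\Big(\gamma_\mu\frac{\slashed k_2}{k_2^2}+\frac{n_\mu}\eta\Big)\slashed n\,\mathcal F^\mu\Big\}.\label{eq:N}
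\end{equation}
At tree level $\mathcal F^\mu=\slashed k\gamma^\mu/k^2-n^\mu/\eta$, and
\begin{equation}
N_0=\frac{2\Omega}{D_0}+\frac{2\bar u}{\eta D_1}\,,\qquad \Omega=\frac{1-\eps}{D_1}-\frac u\eta\,,\qquad \Big\langle\frac{N_0}{D_v}\Big\rangle=2(V-\eps V_b)\,.
\end{equation}
This reproduces \eqref{eq:one}, because the regulated integral of $V$ over $u$ is $\frac12[\sigma(v)+\sigma(\bar v)]$.

The one-loop form factor is evaluated in Appendix~\ref{app:ff}. Up to a factor $1+\mathcal O(\eps^2)$, its coefficient of $c_{11}$ gives
\begin{equation}
N_1=D_0^{-\eps}\Big[-\frac{2L}\eps N_0+R+\mathcal O(\eps)\Big],\label{eq:N1}
\end{equation}
where
\begin{align}
R={}&-L^2N_0+\frac{2\Omega}{D_0}\big[4\mathcal L_r+(3-2L)L_r-1\big]+\frac2{\eta t}\Big[1-4L_r-\frac{D_0L_r}{vt}\Big]\nonumber\\
&+\frac4{D_1}\Big[\Big(1+\frac{\bar u}v\Big)(LL_r-\mathcal L_r-\mathcal L_u)+\frac{\bar u}\eta(LL_r-2\mathcal L_u)-\frac{3\bar u}{2v}L_r\Big].\label{eq:R}
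\end{align}
Here $r=D_v/D_0$, $L_r=\ln r$, $\mathcal L_r=\Li_2(1-r)-\zeta_2$ and $\mathcal L_u=\Li_2(1-v/u)$.

Now integrate over $k_\perp$ at $\mu=\Lambda$. Again up to irrelevant factors $1+\mathcal O(\eps^2)$, the coefficients of $c_{12}$ and $c_{11}c_{12}$ in $\langle\mathcal O_\Lambda\rangle$ are
\begin{equation}
\mathcal M_1=-\frac2\eps(V-\eps V_b)\,,\qquad \mathcal M_2=-\frac1{2\eps}\Big\langle\frac{N_1}{D_v}\Big\rangle.
\end{equation}
At one loop, \eqref{eq:match} gives $C=\delta(u-v)+2c_{12}V_b$. At order $c_{11}c_{12}$ it identifies the two-loop term of $Z$ with the pole part of $\mathcal M_2+\sigma(u)\mathcal M_1/\eps-2V_b\,\sigma(v)/\eps$.

Since $\sigma(u)-\sigma(v)=2L$, the double pole is $-[\sigma(u)+\sigma(v)]V/\eps^2$. This is the symmetrized product of one-loop counterterms, as the RGE requires. The simple pole gives
\begin{equation}
X=\Big\langle\frac{R+2LN_0\ln D_0}{D_v}\Big\rangle-4LV_b\,,\label{eq:master}
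\end{equation}
to be evaluated at $\eps=0$. The $t$ integral is carried out in Appendix~\ref{app:t} and yields \eqref{eq:X}.

We still have to exclude terms supported at $u=v$. Split $N_1=\mathcal A+\mathcal B/\eta$ according to the two terms in \eqref{eq:N}. In the following, estimates hold up to logarithms and powers of order $\eps$. The parameter integrals in Appendix~\ref{app:ff} show that $\mathcal A$ and $\mathcal B$ are regular at $\eta=0$ and fall like $1/t$. Their $t$ integrals are therefore integrable functions of $\eta$ with no $\delta(\eta)$ term.

For the Wilson-line term we need more, because of the factor $1/\eta$. The quantity $D_0^{1+\eps}\mathcal B$ depends on $t$ only through $r$. At $r=\eta=0$ one has $q\propto n$, so it vanishes there by the Ward identity $q_\mu\mathcal F^\mu=0$. For $\eta>0$, $\langle\mathcal B/D_v\rangle$ is zero, since all singularities lie on one side of the contour. For $\eta\to0^-$ the contour of Appendix~\ref{app:t} can be moved to $|r|=\mathcal O(\eta)$, so $\langle\mathcal B/D_v\rangle=\mathcal O(\eta)$. The regulator $\delta$ can thus be removed without generating a local term or a further pole. This completes the derivation of \eqref{eq:main}.

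Two checks supplement that of the double pole. First, the real-photon limit of $R$ exists: at $t=1/\eta$ all $L_r$ terms cancel, leaving $R=2\Li_2(1-u/v)N_0+2-2\Omega/D_0$. Second, Appendix~\ref{app:local} computes $\int du\,[X+B\delta(u-v)]$ by renormalizing the local current. The result agrees with \eqref{eq:X} as a function of $v$, and it reproduces the value of $B$.

\section{Endpoint behaviour}
\label{sec:end}

At one loop, a behaviour $\hat\Phi_M\sim u^b$ with $|b|<1$ evolves into a power with a scale-dependent exponent \cite{BBTV21}. We now examine the terms of \eqref{eq:main} that depend on $Q_M$. The limit $u\to1$ follows by exchanging the charges.

At fixed $v$, $X$ is $\mathcal O(u\ln^2u)$ for $u\to0$ and $\mathcal O(\bar u\ln\bar u)$ for $u\to1$. The region $v\sim1$ is therefore power suppressed relative to $u^b$. In the region $v\sim u\ll1$, $X(\bar u,\bar v)$ is only logarithmic and drops out. There $vX(u,v)$ tends to $\varphi_<(u/v)$ for $u<v$ and to $\varphi_>(v/u)$ for $u>v$, where
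\begin{align}
\varphi_<(z)&=\frac{2z}{1-z}\big[4\Li_2(z)-4\zeta_2-\ln^2z-3\ln z\big]+4\Li_2(z)\,,\nonumber\\
\varphi_>(z)&=4\zeta_2-4\Li_2(1-z)-\frac{2z}{1-z}\big[4\Li_2(1-z)+\ln^2z\big]\,.
\end{align}
Hence
\begin{equation}
\int_0^1dv\,X(u,v)\,v^b\;\to\;u^b\int_0^1\frac{dz}z\big[z^{-b}\varphi_<(z)+z^b\varphi_>(z)\big],
\end{equation}
and the integral converges for $|b|<1$. The function $X$ changes the coefficient of $u^b$ but does not shift the exponent. The $Q_M$-dependent part of $db/d\ln\mu^2$ is $-\frac12\gamma_{\rm cusp}Q_1Q_M$, with no $\mathcal O(\alpha_s\alem)$ correction.

For linear behaviour, the term $-2z\ln^2z$ in $\varphi_<$ produces
\begin{equation}
\int_0^1dv\,X(u,v)\,v\bar v=\frac23\,u\ln^3u+\mathcal O(u\ln^2u)\,.
\end{equation}
This exceeds the one-loop term $u\ln u$ by two logarithms. The one-loop form $u(-\ln u)^p$ found in \cite{BBTV21} therefore receives corrections governed by $\alpha_s\ln^2u$, which we do not resum. The new term is integrable against $1/u$, so its contribution to the inverse moment is finite.

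\section{Gegenbauer coefficients and analytic $\mathcal O(\alem)$ solution}
\label{sec:geg}

We expand $\hat\Phi_M=6u\bar u\sum_na_nC_n(u)$, with $C_n(u)=C_n^{(3/2)}(2u-1)$. The matrix of a kernel $\mathcal K$ is
\begin{equation}
\mathcal K_{nm}=\frac{4(2n+3)}{(n+1)(n+2)}\int_0^1du\,dv\,C_n(u)\,\mathcal K(u,v)\,v\bar v\,C_m(v)\,.
\end{equation}
To first order in $\alem$, the vector of coefficients obeys
\begin{equation}
\frac{d\mathbf a}{d\ln\mu^2}=\big[\as K^{(0)}+\as^2K^{(1)}+\al E^{(0)}+\al\as E^{(1)}\big]\mathbf a\,.\label{eq:gegRGE}
\end{equation}
The QCD matrices are $K^{(0)}_{nm}=-C_F\gamma_n\delta_{nm}$, with $\gamma_n=4H_{n+1}-3-2/[(n+1)(n+2)]$, and $K^{(1)}$, the matrix of $\mathcal V^{(2)}_{\rm QCD}/\as^2$. The matrix $E^{(0)}$ is that of the QED part of \eqref{eq:one}, given in closed form in \cite{BBTV21}. From \eqref{eq:main},
\begin{equation}
E^{(1)}_{nm}=2C_FQ_1Q_2(V_F)_{nm}+C_FQ_M\big[Q_1-(-1)^{n+m}Q_2\big]x_{nm}\,,
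\end{equation}
where $x_{nm}$ is the matrix of $X+B\delta(u-v)$.

Define $m_k(v)=\int_0^1du\,(u-v)^k[X+B\delta(u-v)]$ and $f_j=\Li_j(1-1/v)$. Integration of \eqref{eq:X} gives
\begin{align}
m_0&=4f_3-6f_2+\frac{8\ln v}{\bar v}+18-6\zeta_2+4\zeta_3\,,\label{eq:m0}\\
m_1&=\frac83(1-2v)f_2+\frac{30v-52}{9\bar v}\ln v+\frac{73v-82}9\,,\nonumber\\
m_2&=\Big(1-\frac73v\bar v\Big)f_2-\frac{30-61v+6v^2}{18\bar v}\ln v-\frac{287-811v+415v^2}{144}\,.\nonumber
\end{align}
The $v$ integrals follow by parts from $f_j'=-f_{j-1}/(v\bar v)$ and $f_1=\ln v$. For $n,m\le2$,
\begin{equation}
x=\begin{pmatrix}
7-4\zeta_3&6\zeta_2-\frac{13}2&-\frac52\\[4pt]
\frac{10}3\zeta_2-\frac{145}{54}&\frac{28}{27}+\frac{16}3\zeta_2-4\zeta_3&\frac{20}3\zeta_2-\frac{250}{27}\\[4pt]
\frac{49}{216}&\frac{14}3\zeta_2-\frac{1085}{216}&\frac{25}3\zeta_2-4\zeta_3-\frac{1073}{432}
\end{pmatrix}.\label{eq:x}
\end{equation}

We solve \eqref{eq:gegRGE} with $\alpha_s$ as the evolution variable, as is done for electroweak penguin operators \cite{BJL}. At first order $\al$ is constant, but it affects the running of the strong coupling:
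\begin{equation}
\frac{d\as}{d\ln\mu^2}=-\as^2(\beta_0+\beta_1\as+\beta_{se}\al)\,,\qquad \beta_1=102-\frac{38}3n_f\,,\quad\beta_{se}=-2\sum_qQ_q^2\,.
\end{equation}
At NLL accuracy the equation becomes
\begin{gather}
\frac{d\mathbf a}{d\ln\as}=-\frac1{\beta_0}\Big[K^{(0)}+\as K'+\frac{\al}{\as}E^{(0)}+\al E'\Big]\mathbf a\,,\\
K'=K^{(1)}-\frac{\beta_1}{\beta_0}K^{(0)}\,,\qquad E'=E^{(1)}-\frac{\beta_1}{\beta_0}E^{(0)}-\frac{\beta_{se}}{\beta_0}K^{(0)}\,.\nonumber
\end{gather}

Let $\xi=\alpha_s(\mu)/\alpha_s(\mu_0)$ and $d_n=C_F\gamma_n/\beta_0$. The ordered integrals that arise on iterating about $K^{(0)}$ are divided differences,
\begin{equation}
[a,b]=\frac{\xi^a-\xi^b}{a-b}\,,\qquad [a,b,c]=\frac{[a,b]-[b,c]}{a-c}\,,
\end{equation}
which remain finite for coinciding arguments. For a fixed number of flavours, the solution is $\mathbf a(\mu)=U\mathbf a(\mu_0)$ with
\begin{align}
U_{nm}={}&\xi^{d_n}\delta_{nm}-\frac{\as(\mu_0)}{\beta_0}K'_{nm}[d_n,d_m+1]\nonumber\\
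&-\frac{\al}{\beta_0\,\as(\mu_0)}E^{(0)}_{nm}[d_n,d_m-1]-\frac{\al}{\beta_0}E'_{nm}[d_n,d_m]\nonumber\\
&+\frac{\al}{\beta_0^2}\sum_k\Big(K'_{nk}E^{(0)}_{km}[d_n,d_k+1,d_m]+E^{(0)}_{nk}K'_{km}[d_n,d_k-1,d_m]\Big).\label{eq:U}
\end{align}
The omitted terms are of order $\alpha_s^2$ or $\alem\alpha_s$, or of second order in $\alem$. The term proportional to $\al/\as(\mu_0)$ is the LL correction of \cite{BBTV21}. The terms after it form the NLL QED correction.

\section{Numerical estimates}
\label{sec:num}

Two effects are absent in QCD: the evolution of $a_0$, and the mixing of even into odd coefficients. The kernel $V_F$ contributes to neither, so their two-loop corrections follow from \eqref{eq:x} alone. With $C_F=4/3$ and $\Delta=Q_1^2-Q_2^2$,
\begin{align}
\frac{da_0}{d\ln\mu^2}={}&\al\Big[\frac53Q_M^2(1+0.140\,\alpha_s)\,a_0-\frac32\Delta\,(1-0.238\,\alpha_s)\,a_1\nonumber\\
&\qquad+\frac35Q_M^2(1-0.442\,\alpha_s)\,a_2+\dots\Big],\\
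\frac{da_1}{d\ln\mu^2}\Big|_{\rm even}={}&-\al\Delta\Big[\frac56(1-0.356\,\alpha_s)\,a_0+\frac53(1-0.109\,\alpha_s)\,a_2+\dots\Big].
\end{align}
For $\pi^-$ and $K^-$ one has $Q_M^2=1$ and $\Delta=-1/3$.

At $\alpha_s=0.3$, the two-loop term raises the dominant contribution to the running of the norm by $4\%$. It lowers the dominant source of the isospin-violating coefficient $a_1^\pi$ by $11\%$. These numbers refer to the $\overline{\rm MS}$ scheme.

The LL shifts of $a_0$ and $a_1^\pi$ between $1$ and $5.3$~GeV are $0.0035$ and $0.0006$ \cite{BBTV21}. The two-loop terms displayed above are therefore of order $10^{-4}$ in absolute size. A full $\mathcal O(\alem)$ prediction also needs the non-perturbative QED correction to the initial condition, which evolution does not determine.

\section{Conclusion}
\label{sec:con}

We have extended the evolution of the QED-generalized light-meson LCDA to two loops. The results are as follows.
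\begin{itemize}
\item The kernel \eqref{eq:main} is complete at $\mathcal O(\alpha_s\alem)$ and $\mathcal O(\alem^2)$ for arbitrary charges of two distinct flavours. Both orders involve the same function $X$.
\item The function $X$ does not shift power-like endpoint exponents. It generates an integrable term $u\ln^3u$ from linear endpoint behaviour.
\item Equation \eqref{eq:U} gives the $\mathcal O(\alem)$ evolution at NLL accuracy, which is the order needed in combination with one-loop QED hard-scattering kernels.
\end{itemize}
The singlet mixing of flavour-neutral mesons and the resummation of the endpoint logarithms have not been addressed.

\appendix

\section{The one-loop form factor}
\label{app:ff}

We use Feynman gauge, $S(k)=\slashed k/k^2$ and $\int_l=\int d^dl/(i\pi^{d/2}l^2)$. Four graphs are not scaleless:
\begin{align*}
\mathcal F_a^\mu&=\int_lS(k)\gamma^\alpha S(k-l)\gamma_\alpha S(k)\gamma^\mu\,,&
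\mathcal F_b^\mu&=\int_lS(k)\gamma^\alpha S(k-l)\gamma^\mu S(p-l)\gamma_\alpha\,,\\
\mathcal F_c^\mu&=-\int_l\frac{S(k-l)\slashed nS(k)\gamma^\mu}{n\cdot l}\,,&
\mathcal F_d^\mu&=-\int_l\frac{S(k-l)\gamma^\mu S(p-l)\slashed n}{n\cdot l}\,.
\end{align*}
They stand between $\slashed n$ and $u(p)$. The pairs $a+b$ and $c+d$ separately satisfy the Ward identity. The poles at $n\cdot l=0$ are regulated by $\eps<0$, so we set $\delta=0$.

Introduce Feynman parameters $\beta,y$ and shift $l\to l+\bar\beta yp+\beta k$. Define
\begin{gather*}
x=yv\,,\quad E=D_x\,,\quad \lambda=\bar\beta x+\beta u\,,\quad k'=\bar\beta(k-yp)\,,\quad p'=(1-\bar\beta y)p-\beta k\,,\\
b_0=\frac{\Gamma(1-\eps)^2}{\Gamma(2-2\eps)}\,,\qquad c=e^{\eps\gamma_E}\Gamma(1+\eps)b_0=\frac{1+\mathcal O(\eps^2)}{1-2\eps}\,,\qquad w=1-\frac{\bar y}\eps-\frac{1+\eps}2y\,.
\end{gather*}
Including the $\overline{\rm MS}$ factor, the loop integration gives
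\begin{align}
\mathcal F^\mu_{a+c}&=c\,\frac{(1-\eps)(2-\eps)}{\eps^2}D_0^{-\eps}S(k)\gamma^\mu\,,\nonumber\\
\mathcal F^\mu_b&=c\int_0^1dy\,\Big\{\frac{2w[2p^\mu-vt\,S(k)\gamma^\mu]-(1-\eps)\gamma^\mu\slashed k}{E^{1+\eps}}+\frac{(1-\eps)^2}{\eps E^\eps}S(k)\gamma^\mu\Big\},\label{eq:Fb}\\
\mathcal F^\mu_d&=\frac c{b_0}\int_0^1dy\,d\beta\,\frac{\bar\beta}\lambda\Big\{\frac{\slashed k'\gamma^\mu\slashed p'\slashed n}{(\beta\bar\beta E)^{1+\eps}}+\frac{2(1-\eps)\,n^\mu}{\eps(\beta\bar\beta E)^\eps}\Big\}.\nonumber
\end{align}
Derivatives of $1/(n\cdot l)$ drop out of $\mathcal F_d$ because $\slashed n^2=0$. The traces \eqref{eq:N} are
\begin{gather*}
N[S(k)\gamma^\mu]=\frac{2\Omega}{D_0}\,,\quad N[n^\mu]=-\frac{2\bar u}{D_1}\,,\quad N[p^\mu]=\frac v\eta\,,\quad N[\gamma^\mu\slashed k]=\frac{2(1-\eps)}{D_1}-2\,,\\
N[\slashed k'\gamma^\mu\slashed p'\slashed n]=4\bar\beta\Big\{\frac{(u-x)(v-\lambda)}\eta-\frac{v-\lambda-\beta\bar u-\eps(v-x)}{D_1}\Big\}.
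\end{gather*}

The $\beta$ integrals in graph $d$ reduce to
\begin{equation}
h=\frac1{b_0}\int_0^1d\beta\,\frac{\beta^{-1-\eps}\bar\beta^{1-\eps}}\lambda\,,\quad g=\frac1{b_0}\int_0^1d\beta\,\frac{\beta^{-\eps}\bar\beta^{1-\eps}}\lambda\,,\quad xh+(u-x)g=-\frac{1-\eps}\eps\,.\label{eq:hg}
\end{equation}
Separating the singularity of $h$ at $x=0$, one finds, up to $\mathcal O(\eps)$,
\[
h=-\frac{1-2\eps+2\zeta_2\eps^2}\eps\,\frac{u^\eps}{x^{1+\eps}}-\frac{\ln(u/x)}{u-x}\,,\qquad g=\frac\partial{\partial x}\frac{x\ln(u/x)}{u-x}\,.
\]
The integrals needed beyond leading order in $\eps$ are
\begin{align*}
\int_0^vdx\,h&=\frac1{\eps^2}+\frac{L-2}\eps+\zeta_2-2L+\frac{L^2}2+\mathcal L_u\,,\qquad \int_0^vdx\,g=\frac{vL}\eta-\eps J\,,\\
J&=\int_0^1d\beta\,(2+\ln\beta\bar\beta)\ln\Big(1+\frac{v\bar\beta}{u\beta}\Big)=\zeta_2-\frac{(u+v)\mathcal L_u+vL^2/2}\eta\,.
\end{align*}

In graph $b$ we use $vt/(D_0E)=(1/D_0-1/E)/y$. In the terms of $b$ and $d$ that are singular at $y=0$, we subtract and add their value at $E=D_0$. By \eqref{eq:hg}, the poles multiplying the subtracted $E^{-1-\eps}$ terms cancel between the two graphs. With $e=E/D_0$ the sum is
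\begin{align}
\frac{N_1}{cD_0^{-\eps}}={}&-\frac{2L}\eps N_0+\frac{2\Omega}{D_0}\Big\{1-2\zeta_2+4L-L^2-2\mathcal L_u\nonumber\\
&\qquad+\int_0^1dy\Big[\Big(1-\frac2y\Big)\ln e+\Big(1+\frac{2(u-x)g}y\Big)\Big(\frac1e-1\Big)\Big]\Big\}\nonumber\\
&+\int_0^1\frac{dy}E\Big\{\frac{2v}\eta\big[y+2(u-x)g\big]+2-\frac2{D_1}\Big\}\nonumber\\
&+\frac{4\bar u}{D_1}\Big\{\frac L\eta+\frac Jv+\int_0^1dy\,g\Big(\ln e+\frac1E\Big)\Big\}+\mathcal O(\eps)\,.
\end{align}
The remaining integrals follow from $1/e-1=-yvt/E$ and $1/E=1+(u-x)t/E$. Writing $I=\int dy/E=L_r/(vt)$, they are
\begin{gather*}
\int dy\,\frac yE=\frac{1-D_0I}{vt}\,,\qquad \int dy\,\ln e=D_vI-1\,,\qquad \int\frac{dy}y\ln e=-\mathcal L_r-\zeta_2\,,\\
\int dy\,\frac{(u-x)g}E=\frac uv(LL_r-\mathcal L_r-\mathcal L_u)-I\,,\\
\int dy\,g\Big(\ln e+\frac1E\Big)=\frac{L(L_r+1)}\eta+\frac{(L-1)L_r-\mathcal L_r-\zeta_2}v\,.
\end{gather*}
Inserting them, expanding $c$, and using $ut=1-D_0$ and $\bar ut=D_1-1$ gives \eqref{eq:N1} and \eqref{eq:R}.

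\section{The $t$ integral}
\label{app:t}

The integrand of \eqref{eq:master} is regular at $t=0$ and falls like $1/t^2$ up to logarithms.

For $u>v$, its only singularity in the upper half-plane is the pole at $D_1=0$. There $D_0=1/\bar u$, $D_v=\bar v/\bar u$ and $r=\bar v$. The integral equals $1/\bar v$ times the coefficient of $1/D_1$ in the numerator. Using $(1+\bar u/v)/\bar v=G+2\bar u/\bar v$, one obtains \eqref{eq:Xg}.

For $u<v$, we close the contour around the singularities at $D_0\le0$. Put $s=1/r$, $\rho=u-\eta s$ and $\Pi=1/(1-\bar vs)$. Then
\[
t=\frac{1-s}\rho\,,\quad D_0=\frac{sv}\rho\,,\quad\frac1{\rho D_1}=\Pi\,,\quad\frac\Omega{\rho D_0}=\frac Fs+\bar u\Pi\,,\quad\Big\langle\frac f{D_v}\Big\rangle=\mathcal C\Big[\frac f\rho\Big].
\]
Here $\mathcal C=\int ds/(2\pi i)$ starts and ends at $s_0=u/\eta<0$ and encircles the origin anticlockwise. Thus
\begin{align}
X+\frac{4uL}v=\mathcal C\Big[\,&\frac{2F}s\big\{4\mathcal L_r+(3-2L)L_r+2L\ln D_0-1-L^2\big\}\nonumber\\
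&+\bar v\Pi\Big\{-4G\mathcal L_r+\Big(4(G+\bar F)L-\frac{6\bar u}v\Big)L_r+4\bar FL\ln D_0\Big\}\nonumber\\
&+\frac2{\eta(1-s)}\Big\{1-4L_r-\frac{sL_r}{1-s}\Big\}\Big],\label{eq:C}
\end{align}
where terms analytic inside the contour were dropped from the second line.

We have $L_r=-\ln s$ and $\mathcal L_r=\Li_2(s)+\ln s\ln(1-s)-\frac12\ln^2s-2\zeta_2$. All integrals then follow from $\mathcal C[s^{a-1}]=|s_0|^a\sin(\pi a)/(\pi a)$. With $\omega=-\ln(1-u/v)$,
\begin{gather*}
\mathcal C[1/s]=1\,,\quad\mathcal C[L_r/s]=-\omega-L\,,\quad\mathcal C[(\ln D_0)/s]=\omega\,,\quad\mathcal C[\mathcal L_r/s]=\mathcal L_u\,,\\
\mathcal C[\bar v\Pi L_r]=-\mathcal C[\bar v\Pi\ln D_0]=\omega+\ln\bar u\,,\\
\mathcal C[\bar v\Pi\mathcal L_r]=\Li_2(u)-\Li_2(u/v)+L(\omega+\ln\bar u)\,.
\end{gather*}
The last line of \eqref{eq:C} gives $-2(3\omega+u/v)/\eta$. After substituting $\mathcal L_u=\Li_2(u/v)-\zeta_2-L\omega-L^2/2$, all terms containing $\omega$ cancel and \eqref{eq:Xl} remains.

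\section{Check from the local current}
\label{app:local}

For $Q_2=0$, the coefficient of $\al\as C_FQ_1^2$ in \eqref{eq:main} is $X+B\delta(u-v)$. Integrating over $u$ removes the gluon Wilson line. Hence $m_0(v)$ must follow from renormalizing the local current with only its photon Wilson line attached. We compute this without using \eqref{eq:X} or $B$.

\paragraph{Graphs without a Wilson-line vertex.}
In Feynman gauge the abelian quark field obeys $d\ln q_1/d\ln\mu^2=-\frac12c_{11}+\frac34c_{11}^2$ \cite{ET}. Its mixed term contributes $3/2$ to $m_0$.

The two vertex graphs contain the subgraph $\mathcal F_a+\mathcal F_b$. At zero external momenta this is finite and proportional to $S(k)(k^\mu\slashed k/k^2-\gamma^\mu)$. The remaining angular average gives $1-4(1-\eps)^2/d=\mathcal O(\eps)$, so these graphs have no pole.

\paragraph{Graphs with the photon on the Wilson line.}
We now cut off the transverse momentum of the photon, whose momentum fraction we call $x$. Accordingly $D_\zeta=1+(\zeta-x)t-i0$. The argument following \eqref{eq:match} applies, with a one-loop matching coefficient that vanishes at $\eps=0$. The contribution to $m_0$ is the $\eps^0$ term of $-c\,\mathcal J[\tau]$, where
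\[
\mathcal J[f]=\int\frac{dx}x\Big\langle\frac f{D_0}\Big\rangle,\qquad \mathcal J[x^kD_\zeta^{-s}]=\frac{\zeta^{k-1}}{s+k-1}\,.
\]
Here $c\,\tau$ is the one-gluon correction to the emission amplitude $\tau_0=2(v-x)/D_v$. It consists of a self-energy, two vertex corrections and a box:
\begin{align*}
\tau_{\rm se}&=-\frac{1-\eps}\eps D_v^{-\eps}\tau_0\,,\\
\tau_\theta&=\int_0^1dy\Big\{\frac{4\theta vw}{E^{1+\eps}}-\frac{4w(v-x)}{yE^\eps}\Big(\frac1{D_v}-\frac1E\Big)+\frac{(1-\eps)^2\tau_0}{\eps E^\eps}\Big\},\qquad E=D_{v(1+\theta y)}\,,\\
\tau_{\rm box}&=2(1-\eps)\int_0^1d\zeta\,V_b(\zeta,v)(\zeta-x)\Big\{\frac{1+\eps}{D_\zeta^{2+\eps}}-\frac{(1-\eps)(2-\eps)}{\eps D_\zeta^{1+\eps}}\Big\}.
\end{align*}
The vertex terms follow from \eqref{eq:Fb}, with $\theta=-1$ for the photon vertex and $\theta=\bar v/v$ for the current. In the box, the three collinear propagators were combined using $1/(D_0D_vD_1)=2\int d\zeta\,V_b(\zeta,v)D_\zeta^{-3}$.

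Write $E^{-\eps}/D_v=\eps\int_0^1d\rho\,\rho^{\eps-1}D_{v(1+\theta y\rho)}^{-1-\eps}$ and $\kappa_\theta=\int_0^1dy\ln(1+\theta y)$. Up to $\mathcal O(\eps)$,
\begin{align*}
\mathcal J[\tau_\theta]&=\frac{2(1-\eps)^2}{\eps^2(1+\eps)}+\frac{4\Li_2(-\theta)+2\kappa_\theta}\eps-4\Li_3(-\theta)-2\Li_2(-\theta)+4\kappa_\theta\,,\\
\mathcal J[\tau_{\rm se}+\tau_{\rm box}]&=-\frac{(1-\eps)[2+(1-\eps)(2-\eps)]}{\eps^2(1+\eps)}+\frac12\,.
\end{align*}
With $\kappa_{-1}=-1$ and $\kappa_{\bar v/v}=-1-(\ln v)/\bar v$, the $\eps^0$ term of $-c\,\mathcal J[\tau]$ is
\[
4f_3-6f_2+\frac{8\ln v}{\bar v}+\frac{33}2-6\zeta_2+4\zeta_3\,.
\]
Adding $3/2$ reproduces \eqref{eq:m0}.

For comparison, \eqref{eq:X} alone integrates to
\[
\int_0^1du\,X=4f_3-6f_2+\frac{8\ln v}{\bar v}+\frac{33}2+6\zeta_2-20\zeta_3\,.
\]
Its difference from the local result is independent of $v$ and equals $\frac32-12\zeta_2+24\zeta_3=B$.

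\begin{thebibliography}{99}
\bibitem{BBS} M.~Beneke, C.~Bobeth and R.~Szafron, JHEP 10 (2019) 232, arXiv:1908.07011.
\bibitem{BBTV20} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos, JHEP 11 (2020) 081, arXiv:2008.10615.
\bibitem{BBTV21} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos, JHEP 11 (2021) 059, arXiv:2108.05589.
\bibitem{ERBL} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Lett.\ B 87 (1979) 359; A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B 94 (1980) 245.
\bibitem{BBTV22} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos, JHEP 08 (2022) 020, arXiv:2204.09091.
\bibitem{FN} M.~Ferr\'e and M.~Neubert, arXiv:2609.01718.
\bibitem{NLO} F.~M.~Dittes and A.~V.~Radyushkin, Phys.\ Lett.\ B 134 (1984) 359; M.~H.~Sarmadi, Phys.\ Lett.\ B 143 (1984) 471; G.~R.~Katz, Phys.\ Rev.\ D 31 (1985) 652; S.~V.~Mikhailov and A.~V.~Radyushkin, Nucl.\ Phys.\ B 254 (1985) 89.
\bibitem{BM} V.~M.~Braun and A.~N.~Manashov, Phys.\ Lett.\ B 734 (2014) 137, arXiv:1404.0863.
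\bibitem{NNLO} V.~M.~Braun, A.~N.~Manashov, S.~Moch and M.~Strohmaier, JHEP 06 (2017) 037, arXiv:1703.09532; L.-B.~Chen, Y.~Ji, B.-X.~Shi and Y.-M.~Wang, arXiv:2611.38840.
\bibitem{dFSR} D.~de~Florian, G.~F.~R.~Sborlini and G.~Rodrigo, arXiv:1512.00612 and arXiv:1606.02887.
\bibitem{FF} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, arXiv:hep-ph/0507039; T.~Gehrmann, E.~W.~N.~Glover, T.~Huber, N.~Ikizlerli and C.~Studerus, arXiv:1004.3653.
\bibitem{CFP} G.~Curci, W.~Furmanski and R.~Petronzio, Nucl.\ Phys.\ B 175 (1980) 27.
\bibitem{BJL} A.~J.~Buras, M.~Jamin and M.~E.~Lautenbacher, Nucl.\ Phys.\ B 408 (1993) 209.
\bibitem{ET} E.~Sh.~Egorian and O.~V.~Tarasov, Theor.\ Math.\ Phys.\ 41 (1979) 863.
\end{thebibliography}

\end{document}
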